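\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\Roman*)}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\ep}{\epsilon}
\newcommand{\ve}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Regularity of the $\Lambda$-Fleming-Viot support process]{Exact regularity of the support process for $\Lambda$-Fleming-Viot processes with Brownian spatial motion}
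\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $\Lambda$-Fleming-Viot processes with Brownian spatial motion in $\R^d$ whose resampling mechanism is regularly varying with index $\beta\in(1,2]$, we determine the regularity in time of the closed support. It is governed by one exponent $\dd$. This equals $2/(\beta-1)$ if $d\geq 2/(\beta-1)$, and is otherwise a number in $(d-1,d)$ given by an eigenvalue problem. The exact global modulus for the advance of the support is $\sqrt{(2+\dd)t\log(1/t)}$. In low dimensions this is strictly smaller than the modulus of the ancestry process. The retreat of the support is much rougher: in the Hausdorff metric the support process has variation index $2+\dd$. For $d\geq2$ we also find the exact local moduli, show that the H\"older exponent at a fixed time is $1/(2+\dd)$, and compute the multifractal spectrum.
\end{abstract}
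\maketitle

\section{Introduction}
A $\Lambda$-Fleming-Viot process describes the distribution of types in a large population whose genealogy is a $\Lambda$-coalescent; see Donnelly and Kurtz \cite{DK} and Birkner and Blath \cite{BB}. When types move as Brownian motions in $\R^d$, the closed support $S_t$ is the region occupied at time $t$. It advances as individuals move, and it retreats as families die. This paper determines how fast it does each.

The advance was first studied for Dawson-Watanabe superprocesses. Let $h(t)=\sqrt{t\log(1/t)}$. Dawson, Iscoe and Perkins \cite{DIP} showed that $2h$ is the exact modulus of continuity for the ancestral paths of super-Brownian motion, and deduced a one-sided modulus for the support. Dawson and Vinogradov \cite{DV} treated stable branching. Recent propagation bounds for general mechanisms are due to Zhang and Zhou \cite{ZZ}.

Fleming-Viot processes lack the branching property, and less is known about them. Compactness of the support goes back to Dawson and Hochberg \cite{DH} for Kingman's coalescent, and to Liu and Zhou \cite{LZ1,LZ2} for a class of $\Lambda$-coalescents. The work closest to ours is Liu and Zhou \cite{LZ3}. For a class of coalescents that includes Beta$(2-\beta,\beta)$, they proved that the ancestry process has exact global modulus $\sqrt{2\beta/(\beta-1)}\,h$ and exact local modulus $\sqrt{2/(\beta-1)}\,h$. For the support these are upper bounds, which they showed to be attained at time $0$ from a point mass. At positive times it was left open whether the bounds are attained. A fast lineage need not move the support, since it may end in a region that is already occupied.

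For the retreat, the results that we know of are qualitative. The support process is right continuous in the Hausdorff metric \cite{LZ3}. For superprocesses it is c\`adl\`ag, and it jumps at local extinctions; see Perkins \cite{P} and Duquesne and Le Gall \cite{DL}.

We show that advance and retreat are both governed by an exponent $\dd$, which counts the small holes next to the support. The global and local constants for the advance are $\sqrt{2+\dd}$ and $\sqrt{\dd}$. They agree with the constants of \cite{LZ3} if and only if $d\geq2/(\beta-1)$. The retreat is not of L\'evy's order $h$ at all. It is driven by the extinction of isolated families, and it gives the support process variation index $2+\dd$. For the classical Fleming-Viot process in $d\geq2$, the support moves by $\ep^{1/4+o(1)}$ in a time $\ep$, along a sequence $\ep\to0$, and never by more. The lower bounds at a fixed time are proved only for $d\geq2$.

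Several ideas come from earlier work. The eigenvalue behind $\dd$ was introduced by Mueller, Mytnik and Perkins \cite{MMP} to describe the boundary of one-dimensional super-Brownian motion; see also Hughes and Perkins \cite{HP}. We borrow from them the use of weights like $ze^{-z}$ to detect the boundary, together with the Feynman-Kac formula. The exponent $1/4$ is a dynamic counterpart of the extreme mass exponent $4$ that Perkins and Taylor \cite{PT} found for super-Brownian motion in $d\geq3$. The passage from jumps to a multifractal spectrum follows Jaffard \cite{J}. To replace the branching property, we compare Laplace functionals with those of a superprocess over short times, and link the short time intervals through exchangeability.

Section 2 introduces the coalescent, our condition on it and the exponent $\dd$. Section 3 collects what we need from the lookdown representation. The main results are stated in Section 4 and proved in Section 5.

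\section{$\Lambda$-coalescent and the boundary exponent}
In this section we fix notation for the coalescent, state our standing condition and define $\dd$.

\subsection{The $\Lambda$-coalescent}
Let $\Lambda$ be a measure on $[0,1]$ with finite total mass $|\Lambda|>0$ and $\Lambda(\{1\})=0$. In the $\Lambda$-coalescent \cite{Pit,Sag}, any $k$ out of $n$ blocks merge at rate $\int x^{k-2}(1-x)^{n-k}\Lambda(dx)$. Let $\lambda_n$ be the total merger rate with $n$ blocks. For the coalescent started from infinitely many blocks, let $N(s)$ be the number of blocks at time $s$, and let $\mathbb T_n=\inf\{s:N(s)\leq n\}$. For all real $q$ put
\[
\psi(q)=\int_{[0,1]}(e^{-qx}-1+qx)x^{-2}\Lambda(dx),
\]
where the integrand is $q^2/2$ at $x=0$. Then $\psi(0)=\psi'(0)=0$ and $\psi''(q)=\int e^{-qx}\Lambda(dx)$. In particular $\psi$ is convex and $\psi'$ is concave on $\R$.

\subsection{A condition for the main results}
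The following is assumed throughout.

\begin{condition}\label{con}
The function $\psi$ is regularly varying at $+\infty$ with index $\beta\in(1,2]$.
\end{condition}

It holds with $\beta=2$ whenever $\Lambda(\{0\})>0$. It also holds if $\Lambda$ has a density asymptotic to $Ax^{1-\beta}$ at $0$ with $1<\beta<2$, and so for the Beta$(2-\beta,\beta)$ coalescent. Write
\[
a=\frac1{\beta-1}\geq1,
\]
and define $v(s)$ by $\int_{v(s)}^\infty dq/\psi(q)=s$, so that $v'=-\psi(v)$. We use Karamata's theorem and the monotone density theorem \cite{BGT}. As $s\to0$ they give $v(s)=s^{-a+o(1)}$, $\psi(v(s))=s^{-a-1+o(1)}$ and
\begin{equation}\label{rv}
\frac{s\psi(qv(s))}{qv(s)}\to aq^{\beta-1},\qquad s\psi'(qv(s))\to a\beta q^{\beta-1}.
\end{equation}
The left sides are monotone in $q$, so the convergence is uniform for $0<q\leq2$.

\subsection{The boundary exponent}
Let $\LL=\frac12\Delta+\frac12y\cdot\nabla$. Suppose that $d<2a$. By Brezis, Peletier and Terman \cite{BPT}, the equation
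\begin{equation}\label{F}
\LL F+a(F-F^\beta)=0\quad\text{on }\R^d
\end{equation}
has a unique positive radial solution with $|y|^{2a}F(y)\to0$ at infinity, and $F(y)\sim C|y|^{2a-d}e^{-|y|^2/2}$. The maximum principle gives $F\leq1$. Integrating the radial equation once gives $|\nabla\log F(y)|\sim|y|$. If $d\geq2a$ we set $F=0$.

For bounded continuous $W$, let $\lambda(W)$ be the lowest eigenvalue of
\[
H_W=-\tfrac12\Delta+\tfrac12y\cdot\nabla+W
\]
in $L^2$ of the standard Gaussian measure. It is simple and has a positive eigenfunction. Define
\[
\lambda_0=\lambda(a\beta F^{\beta-1}),\qquad \dd=2a-2\lambda_0,\qquad \kappa=2+\dd .
\]

\begin{lemma}\label{le:d}
If $d\geq2a$, then $\dd=2a$. If $d<2a$, then $d-1<\dd<d$.
\end{lemma}

\begin{proof}
The first claim holds because $\lambda(0)=0$. For the second we extend a calculation from \cite{MMP}. We have
\[
H_W(e^{|y|^2/2}f)=e^{|y|^2/2}(-\LL-\tfrac d2+W)f.
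\]
Taking $f=F$ gives $\lambda(aF^{\beta-1})=a-d/2$, so $\lambda_0>a-d/2$. Differentiating \eqref{F} shows that $e^{|y|^2/2}\partial_1F$ is an eigenfunction for $W=a\beta F^{\beta-1}$, with eigenvalue $a+(1-d)/2$. It changes sign, so $\lambda_0<a+(1-d)/2$.
\end{proof}

If $B$ is a Brownian motion, then $U_\sigma=e^{-\sigma/2}B(e^\sigma)$ is the Ornstein-Uhlenbeck process with generator $-H_0$. We use two standard facts. First, $e^{-\sigma H_W}$ has $L^2$ norm $e^{-\lambda(W)\sigma}$. Second, for $|y|\leq1$ and $\sigma\geq1$,
\begin{equation}\label{OU}
\E_y\Big[e^{-\int_0^\sigma W(U_t)dt};\,|U_\sigma|\leq1\Big]\geq c\,e^{-\lambda(W)\sigma}.
\end{equation}
To see \eqref{OU}, run $U$ for unit time and project the indicator of the unit ball on the lowest eigenfunction.

\section{$\Lambda$-Fleming-Viot process and its lookdown representation}
In this section we recall the facts from \cite{DK,BB} that are used below.

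Let $X(t)$ be the $\Lambda$-Fleming-Viot process with standard Brownian motion in $\R^d$. Reproduction events of size $x\in(0,1)$ occur at rate $x^{-2}\Lambda(dx)$. Such an event replaces the state $\mu$ by $(1-x)\mu+x\delta_y$, with $y$ drawn from $\mu$. The atom $\Lambda(\{0\})$ adds diffusive resampling. For $u\in C_b^2(\R^d)$ and $\bar u=\ip\mu u$, the generator therefore satisfies
\begin{equation}\label{gen}
\mathcal Ae^{-\ip\mu u}=e^{-\bar u}\big\langle\mu,\psi(u-\bar u)-\tfrac12\Delta u\big\rangle .
\end{equation}

The lookdown representation realizes $X(t)$ as the limiting empirical measure of particles $X_1(t),X_2(t),\dots$. We call the birth events and the Brownian increments in a time interval its \emph{data}. Let $\G_t$ be generated by $X$ up to time $t$, and by the times and sizes of the reproduction events up to time $t$.
\begin{enumerate}
\item Given $\G_t$, the particles $X_i(t)$ are i.i.d.\ with law $X(t)$. So for fixed $t$, the closed support $S_t$ of $X(t)$ is a.s.\ the closure of the set of particles.
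\item The data are stationary in time, and the data after time $s$ are independent of the system up to time $s$. They determine the genealogy and the displacements along ancestral lines. Given the genealogy, disjoint ancestral lines carry independent Brownian motions. The particle $X_1$ is a Brownian motion.
\item The ancestors at time $s$ of the particles at time $t$ are the particles $1,\dots,N(s,t)$. Here $N(s,t)$ is nonincreasing in $t$ and has the law of $N(t-s)$.
\end{enumerate}

\section{Main results}
For nonempty compact sets let
\[
\rho_1(A,A')=\sup_{x\in A}\dist(x,A')\wedge1,\qquad \rho(A,A')=\rho_1(A,A')\vee\rho_1(A',A).
\]
For $s<t$, the quantity $\rho_1(S_t,S_s)$ measures the advance of the support and $\rho_1(S_s,S_t)$ its retreat. In all the results Condition \ref{con} holds, the initial measure is arbitrary, and $0<T_0<T$.

\begin{theorem}\label{th:global}
In every dimension, a.s.
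\[
\limsup_{\ep\to0+}\ \sup_{T_0\leq t\leq T}\frac{\rho_1(S_{t+\ep},S_t)}{h(\ep)}=\sqrt{2+\dd}.
\]
\end{theorem}

\begin{remark}
By Lemma \ref{le:d}, this constant equals the ancestral constant $\sqrt{2\beta/(\beta-1)}$ exactly when $d\geq2/(\beta-1)$. It is strictly smaller for every $\beta$ on the line, for every $\beta<2$ in the plane, and for $\beta<5/3$ in $\R^3$. For $\beta=2$ and $d=1$, the number $\dd=2-2\lambda_0$ is the boundary dimension of \cite{MMP,HP}. The numerical value $\dd\approx0.224$ reported in \cite{HP} gives the constant $1.49$ in place of $2$.
\end{remark}

The $p$-variation of $S$ on an interval is the supremum of $\sum_j\rho(S_{t_j},S_{t_{j+1}})^p$ over its partitions.

\begin{theorem}\label{th:var}
In every dimension, a.s.\ the map $t\mapsto S_t$ is c\`adl\`ag on $(0,\infty)$ in the metric $\rho$. Its $p$-variation on $[T_0,T]$ is finite for every $p>2+\dd$, while
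\[
\sum_{T_0<t\leq T}\rho(S_{t-},S_t)^p=\infty\qquad\text{for every }p<2+\dd.
\]
\end{theorem}

Define the pointwise H\"older exponent
\[
\alpha(t)=\liminf_{s\to t}\frac{\log\rho(S_s,S_t)}{\log|s-t|}.
\]

\begin{theorem}\label{th:local}
Fix $t>0$. If $d\geq2$, then a.s.
\[
\limsup_{\ep\to0+}\frac{\rho_1(S_{t+\ep},S_t)}{h(\ep)}=\limsup_{\ep\to0+}\frac{\rho_1(S_t,S_{t-\ep})}{h(\ep)}=\sqrt{\dd},
\qquad \alpha(t)=\frac1{2+\dd}.
\]
If $d=1$, then a.s.\ both upper limits are at most $\sqrt\dd$, and $\alpha(t)\geq1/(2+\dd)$.
\end{theorem}

\begin{corollary}\label{co:spec}
If $d\geq2$, then a.s., for all $0<\alpha\leq1/(2+\dd)$,
\[
\dim_H\{t\in[T_0,T]:\alpha(t)\leq\alpha\}=(2+\dd)\alpha .
\]
\end{corollary}

\begin{remark}
We do not prove equality in Theorem \ref{th:local} for $d=1$, and we do not treat $p=2+\dd$. The two-sided bounds on $\Lambda$ assumed in \cite{LZ3} neither imply nor follow from Condition \ref{con}. Our results also leave open Dawson's question whether the support is totally disconnected in dimensions two and three; see \cite{PS}.
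\end{remark}

\section{Estimates, proofs and applications}
In this section we first estimate Laplace functionals and block numbers, and construct barriers for the log-Laplace equation. The upper bounds then follow from an estimate on the mass lying next to holes. The lower bounds follow from a count of isolated particles.

The letters $c,C$ denote positive constants, $B(x,r)$ is an open ball, and $P_s$ is the heat semigroup. ``With high probability'' (w.h.p.) means with probability tending to one as the scale tends to zero.

\subsection{Some estimates on Laplace functionals and the number of blocks}
For bounded $\phi\geq0$, let $V_s\phi=u(s,\cdot)$, where
\begin{equation}\label{pde}
\partial_su=\tfrac12\Delta u-\psi(u),\qquad u(0,\cdot)=\phi .
\end{equation}
By the comparison principle, $V_s$ is monotone and subadditive, and $V_s\phi\leq P_s\phi\wedge v(s)$.

\begin{lemma}\label{le:lap}
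For every $\mu$, every $s>0$ and every bounded lower semicontinuous $\phi\geq0$,
\[
\big|\E_\mu e^{-\ip{X(s)}\phi}-e^{-\ip\mu{V_s\phi}}\big|\leq|\Lambda|s .
\]
\end{lemma}

\begin{proof}
By monotone approximation we may take $\phi\in C_b^\infty$. Put $u=V_{s-t}\phi$. By \eqref{gen}, the process $t\mapsto e^{-\ip{X(t)}u}$ has drift
\[
e^{-\bar u}\ip{X(t)}{\psi(u-\bar u)-\psi(u)}.
\]
Convexity gives
\[
-|\Lambda|\bar uu\leq-\bar u\psi'(u)\leq\psi(u-\bar u)-\psi(u)\leq\psi(-\bar u)\leq|\Lambda|e^{\bar u}.
\]
Since $\bar u^2e^{-\bar u}\leq1$, the drift is at most $|\Lambda|$ in absolute value.
\end{proof}

\begin{lemma}\label{le:N}
We have $\sum_{k>n}\lambda_k^{-1}\leq n^{-1/a+o(1)}$. For all $\eta>0$ and $j\geq1$, as $s\to0$,
\[
\PP(N(s)>s^{-a-\eta})=O(s^j),\quad \E N(s)=O(s^{-a-\eta}),\quad \PP(N(s)<s^{-a+\eta})=O(s).
\]
\end{lemma}

\begin{proof}
A binomial$(n,x)$ variable is at least $2$ with probability at least $c(1-e^{-nx})^2$. So $\lambda_n\geq c(\psi(2n)-2\psi(n))\geq c'\psi(n)$ for large $n$. This gives the first claim, and hence $\E\mathbb T_n\leq n^{-1/a+o(1)}$. Markov's inequality and the Markov property give $\PP(\mathbb T_n>2k\,\E\mathbb T_n)\leq2^{-k}$. The two upper bounds on $N(s)$ follow.

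The proof of Lemma \ref{le:lap} also applies to the process with two types and no motion. A type with initial frequency $1/n$ is extinct at time $s$ with probability $\E(1-1/n)^{N(s)}$. Letting $\phi$ tend to infinity on that type, we get for $n\geq2$
\[
\tfrac14\PP(N(s)\leq n)\leq\E(1-1/n)^{N(s)}\leq e^{-v(s)/n}+|\Lambda|s .
\]
This gives the last claim.
\end{proof}

\subsection{Previous results in the literature}
The following is contained in \cite[Proposition 5.8 and Corollary 4.4]{LZ3}; see also \cite{LZ2}. It is proved there when $\sum_{k>n}\lambda_k^{-1}=O(n^{-\gamma})$ for some $\gamma>0$, which Lemma \ref{le:N} provides.

\begin{lemma}\label{le:mod}
There is a constant $C_*$ with the following property. Almost surely, whenever $0\leq s<t\leq T$ and $t-s$ is small enough, each particle at time $t$ lies within $C_*h(t-s)$ of its ancestor at time $s$, and $\rho_1(S_t,S_s)\leq C_*h(t-s)$. Moreover $t\mapsto S_t$ is right continuous on $(0,\infty)$.
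\end{lemma}

Fix $g$ and small $\tau\leq\tau'$. Suppose that all particles at times in $(g,g+\tau']$ lie within $C_*h(\tau')$ of their ancestors at time $g$. This event depends only on the data in $(g,g+\tau']$. It holds w.h.p., uniformly in $g$, by stationarity. On this event, a.s.
\begin{equation}\label{cover}
S_t\subseteq\bigcup_{i\leq N(g,g+\tau)}\overline B\big(X_i(g),C_*h(\tau')\big)\quad\text{for all }t\in[g+\tau,g+\tau'].
\end{equation}
Indeed, this holds for countably many fixed $t$, and $X$ is right continuous. In particular the supports are uniformly bounded on compact subsets of $(0,\infty)$.

\subsection{Barriers for the log-Laplace equation}

\begin{lemma}\label{le:bar}
For each $\ve\in(0,1)$ there are $c_0>0$ and smooth positive functions $f_+$ and, if $d<2a$, $f_-$, with $\|f_\pm-F\|_\infty\leq\ve$ and $f_-\leq Ce^{-|y|^2/2}$, such that the following hold for small $s$.
\begin{enumerate}
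\item If $\theta\geq1$ and $s\theta'\geq-c_0\theta$, then $\theta(s)v(s)f_+(y/\sqrt s)$ is a supersolution of \eqref{pde}.
\item If $0<\theta\leq1$ and $s\theta'\leq c_0\theta$, then $\theta(s)v(s)f_-(y/\sqrt s)$ is a subsolution of \eqref{pde}.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $u(s,y)=v(s)q(\log s,y/\sqrt s)$. Then \eqref{pde} becomes $\partial_\sigma q=\LL q+g_s(q)$, where
\[
g_s(q)=\frac s{v(s)}\big(q\psi(v(s))-\psi(qv(s))\big).
\]
The function $g_s$ is concave and vanishes at $0$. Hence $g_s(\theta q)\leq\theta g_s(q)$ for $\theta\geq1$, and the reverse holds for $\theta\leq1$. By \eqref{rv}, $g_s(q)/q\to a-aq^{\beta-1}$ uniformly on $(0,2]$. It is therefore enough to make
\[
Q(f)=\LL f/f+a-af^{\beta-1}
\]
at most $-2c_0$ for $f_+$, and at least $2c_0$ for $f_-$.

If $d<2a$, then \eqref{F} gives
\[
Q(kF^p)=(p-1)\Big(\frac p2|\nabla\log F|^2-a\Big)+aF^{\beta-1}\big(p-k^{\beta-1}F^{(p-1)(\beta-1)}\big).
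\]
For $p\geq1/2$, the first bracket is at least $1$ outside a fixed ball. For $f_-$ take $k<1<p$; the second bracket is then at least $1-k^{\beta-1}>0$. For $f_+$ take $p<1<k$; it is then at most $1-k^{\beta-1}<0$. In both cases choose $k$ close to $1$, and then $p$ so close to $1$ that the second term dominates on the ball.

If $d\geq2a$, take $f_+=\ve e^{-p|y|^2/2}$ with $p<1$. Then
\[
Q(f_+)\leq(1-p)(a-p|y|^2/2)-af_+^{\beta-1},
\]
and the same argument applies for $p$ close to $1$.
\end{proof}

\subsection{Upper bounds}
\subsubsection{Estimates on the mass next to a hole}

\begin{proposition}\label{pr:hole}
For each $\delta>0$ there are $\eta\in(0,\delta)$ and events $\Omega_k(t)\in\G_t$ with the following properties. The events decrease in $t$, and $\PP(\Omega_k(2T))\to1$ as $k\to\infty$. For each $k$ and all small $r$, uniformly in $t\in[T_0/2,2T]$ and $|z|\leq r^{1-\eta}$,
\begin{equation}\label{hole}
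\E\Big[\int X(t)(dy)\exp\big\{-r^{-2a+\eta}X(t)(B(y+z,r))\big\};\,\Omega_k(t)\Big]\leq r^{2\lambda_0-\delta}.
\end{equation}
\end{proposition}

\begin{proof}
If $d\geq2a$, then $\lambda_0=0$ and there is nothing to prove. Let $d<2a$, and fix a small $\ve\in(0,1/4)$. Call a reproduction event large if its size exceeds $\ve$. Let $\Omega_k(t)$ be the event that at most $k$ large events occur by time $t$, each of size at most $1-1/k$.

We condition on the times and sizes of the large events. Between them, $X$ is the Fleming-Viot process for the restriction of $\Lambda$ to $[0,\ve]$. This restriction changes $\psi(q)$ by $O(q)$ as $q\to\infty$, so it satisfies Condition \ref{con} with the same $\beta$. In this proof $\psi$ and $v$ refer to the restriction.

Put $n=r^{-2a+\eta}$ and $s_0=r^{8\ve\lambda_0}$. Choose a smooth $u_0$ with
\[
n\mathbf 1_{B(0,r/4)}\leq u_0\leq n\mathbf 1_{B(0,r/2)},
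\]
and a smooth probability density $w_0$ supported in $B(-z,r/2)$. For $0\leq s\leq s_0$, let $u_s$ solve \eqref{pde}, except that $u_s$ is multiplied by $1-x$ whenever a large event of size $x$ occurs at time $t-s$. Let $w_s$ solve
\[
\partial_sw=\tfrac12\Delta w-\psi'(u)w.
\]
For $\xi\in\R^d$ define
\[
\Psi_s^\xi(\mu)=\ip\mu{w_s(\cdot-\xi)}\,e^{-\ip\mu{u_s(\cdot-\xi)}},\qquad J(s)=\int\E\,\Psi_s^\xi(X(t-s))\,d\xi .
\]
If $w_0(y-\xi)>0$, then $B(\xi,r/2)\subseteq B(y+z,r)$. So it suffices to bound $J(0)$.

Write $\Psi=\bar we^{-\bar u}$, and differentiate \eqref{gen} in the direction $w$. As $t-s$ increases, the drift of $\Psi_s^\xi(X(t-s))$ is $e^{-\bar u}$ times
\[
\bar w\ip\mu{\psi(u-\bar u)-\psi(u)}+\ip\mu{w(\psi'(u)-\psi'(u-\bar u))}+\bar w\ip\mu{\psi'(u-\bar u)}.
\]
The first term is at most $\bar w\psi(-\bar u)$. Since $\psi'$ is concave, the second is at most $-\bar w\psi'(-\bar u)$, and the third is at most $0$ by Jensen's inequality. Also $\psi''(-q)\leq|\Lambda|e^{\ve q}$ for $q\geq0$. So the drift is at most
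\[
C\bar we^{-(1-2\ve)\bar u}\leq Cs_0^{-1}\Psi+Cr^{2\lambda_0}\bar w,
\]
where we distinguished whether or not $\bar u\leq4\lambda_0\log(1/r)$.

After a large event of size $x$, the conditional mean of $\Psi$ is at most $\bar we^{-(1-x)\bar u}$, evaluated before the event. This is accounted for by the jump of $u_s$. Finally $\int\bar w\,d\xi=\int w_s\leq1$. Gronwall's inequality now gives
\begin{equation}\label{gron}
J(0)\leq C\int w_{s_0}(y)\,dy+Cr^{2\lambda_0}.
\end{equation}

We next bound $u$ from below. Since $r^2\psi(n)/n\to0$,
\[
u_{r^2}(y)\geq c_kP_{r^2}u_0(y)\geq c_k'ne^{-|y|^2/(2r^2)}\geq r^{2\eta}v(r^2)f_-(y/r).
\]
By Lemma \ref{le:bar}, $u_s(y)\geq\theta(s)v(s)f_-(y/\sqrt s)$ for $r^2\leq s\leq s_0$. Here $\theta(r^2)=r^{2\eta}$, $\log\theta$ increases at rate $c_0$ in $\log s$ while $\theta<1$, and $\theta$ is multiplied by $1-x$ at a large event. Thus $\theta=1$ except on a set of $\log s$ whose length is at most $(2\eta/c_0)\log(1/r)+C_k$. Where $\theta=1$, \eqref{rv} gives
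\[
s\psi'(u_s(\sqrt s\,y))\geq a\beta F(y)^{\beta-1}-\ve'
\]
for small $r$, with $\ve'\to0$ as $\ve\to0$.

By the Feynman-Kac formula,
\[
\int w_{s_0}\leq\sup_{|y|\leq2r^{1-\eta}}\E_y\exp\Big(-\int_{r^{2-2\eta}}^{s_0}\psi'(u_s(B(s)))\,ds\Big).
\]
At $s=r^{2-2\eta}$, the law of $B(s)/\sqrt s$ has a density with respect to the standard Gaussian measure whose $L^2$ norm is bounded. We apply the $L^2$ bound for the killed Ornstein-Uhlenbeck semigroup on the intervals where $\theta=1$, and the bound $1$ elsewhere. This yields
\[
\int w_{s_0}\leq C_k\,r^{(\lambda_0-\ve')(2-2\eta-8\ve\lambda_0-2\eta/c_0)} .
\]
Choosing first $\ve$ and then $\eta$ small, we obtain \eqref{hole} from \eqref{gron}.
\end{proof}

In the next two proofs we work on $\Omega_k(2T)$, and let $k\to\infty$ at the end.

\subsubsection{Upper bounds for the advance}

\begin{proposition}\label{pr:adv}
In every dimension, a.s.\ the upper limit in Theorem \ref{th:global} is at most $\sqrt\kappa$, and those in Theorem \ref{th:local} are at most $\sqrt\dd$.
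\end{proposition}

\begin{proof}
Fix $c>0$ and small $\gamma,\delta>0$. Let $\ep$ run through the powers of $1-\gamma$, and put $\tau=\gamma\ep$ and $r=ch(\ep)$. Given $s<t$ with $(1-\gamma)\ep<t-s\leq\ep$, choose $t_0\in[s,s+\tau)$ and $t_1\in(t-2\tau,t-\tau]$ in $\tau\mathbb Z$. By Lemma \ref{le:mod} and \eqref{cover},
\begin{equation}\label{tri}
\rho_1(S_t,S_s)\leq2C_*h(2\tau)+\max_{i\leq N(t_1,t_1+\tau)}\dist(X_i(t_1),S_{t_0}).
\end{equation}
By Lemma \ref{le:N} and Borel-Cantelli, eventually all these block numbers are at most $\ep^{-a-\delta}$.

Given $\G_{t_1}$, each $X_i(t_1)$ has the law of $X_1(t_1)=X_1(t_0)+Z$. The increment $Z$ is Gaussian with variance at most $\ep$, and is independent of the system at time $t_0$. If $\dist(X_1(t_1),S_{t_0})>r$, then $|Z|>r$ and $B(X_1(t_0)+Z,r)$ has no mass at time $t_0$.

We have $\PP(|Z|>r)\leq\ep^{c^2/2+o(1)}$, while $\PP(|Z|>r^{1-\eta})$ is smaller than every power of $\ep$. By \eqref{hole}, the maximum in \eqref{tri} therefore exceeds $r$ with probability at most
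\[
\ep^{-a+\lambda_0+c^2/2-2\delta}=\ep^{(c^2-\dd)/2-2\delta}.
\]
There are $O(1/\ep)$ pairs $(t_0,t_1)$ in all, and $O(1)$ pairs if $s$ or $t$ is fixed. Borel-Cantelli applies when $c^2>2+\dd$, respectively $c^2>\dd$, and $\delta$ is small. Since $h(2\tau)/h(\ep)\to\sqrt{2\gamma}$, letting $\gamma\to0$ finishes the proof.
\end{proof}

\subsubsection{Upper bounds for the retreat}

\begin{proposition}\label{pr:ret}
In every dimension, a.s.\ the $p$-variation of $S$ on $[T_0,T]$ is finite for all $p>\kappa$. For fixed $t>0$, a.s.\ $\alpha(t)\geq1/\kappa$.
\end{proposition}

\begin{proof}
Take $\delta$ and $\eta$ as in Proposition \ref{pr:hole}. Let $r$ run through the powers of $1/2$, and put
\[
\tau=r^{2+\eta},\qquad n_-=\lceil r^{-2a+\eta}\rceil,\qquad n_+=\tau^{-a-\eta}.
\]
Then $C_*h(3\tau)\leq r$ for small $r$. Call $i>n_-$ \emph{lonely} at time $g$ if $B(X_i(g),r)$ contains none of the first $n_-$ particles. By \eqref{hole} with $z=0$,
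\begin{equation}\label{lonely}
\PP(i\text{ is lonely at time }g,\ \Omega_k(g))\leq r^{2\lambda_0-\delta}.
\end{equation}

Consider nonoverlapping intervals $[s,t]\subseteq[T_0,T]$ with $\rho(S_s,S_t)>5r$. At most $T/\tau$ of them are longer than $\tau$. For any other, choose $g\in\tau\mathbb Z$ with $s\in[g+\tau,g+2\tau)$. By Lemma \ref{le:mod}, the large distance is due to a retreat. So by \eqref{cover} there is $i\leq N(g,g+\tau)$ with
\begin{equation}\label{far}
\dist(X_i(g),S_s)\leq r,\qquad\dist(X_i(g),S_t)>4r .
\end{equation}
Eventually $N(g,g+\tau)\leq n_+$ for all these $g$. We make two observations.

First, suppose that a later interval $[s',t']$ has the same $g$ and has index $i'$. Since $\rho_1(S_{s'},S_t)\leq r$, we get $\dist(X_{i'}(g),S_t)\leq2r$. So the particles attached to the intervals with a given $g$ are $2r$-separated. They lie in a bounded set, so there are at most $n_+\wedge Cr^{-d}$ of them.

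Second, each $j\leq N(g,g+3\tau)$ has a descendant in $S_{g+3\tau}$, so $\dist(X_j(g),S_t)\leq2r$. Hence the index $i$ in \eqref{far} is lonely, unless $N(g,g+3\tau)<n_-$.

By Lemma \ref{le:N}, the expected number of $g$ with $N(g,g+3\tau)<n_-$ is bounded. By \eqref{lonely}, the expected number of pairs $(g,i)$ with $i\leq n_+$ lonely is at most
\[
C\tau^{-1}n_+r^{2\lambda_0-\delta}\leq r^{-\kappa-C\delta}.
\]
Also $\kappa>2a\wedge d$ by Lemma \ref{le:d}. Markov's inequality and Borel-Cantelli show that, eventually, any such family has at most $r^{-\kappa-C\delta}$ intervals. Summing over dyadic $r$ and letting $\delta\to0$ gives the first claim.

Now fix $t$ and $\alpha<1/\kappa$. Let $\ep=r^{1/\alpha}$, so that $\ep=o(\tau)$ for small $\delta$. By averaging over $\sigma\in[\tau,2\tau]$, we can choose $\sigma$ in this interval with
\[
\E N(\sigma-\ep)-\E N(\sigma+\ep)\leq2\ep\tau^{-1}\E N(\tau-\ep)\leq C\ep\tau^{-1}n_+ .
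\]
Put $g=t-\sigma$. Eventually $N(g,t+\ep)\geq n_-$. If two supports at times in $[t-\ep,t+\ep]$ are more than $5r$ apart, the argument above gives a lonely index $i$ with
\[
N(g,t+\ep)<i\leq N(g,t-\ep).
\]
These block numbers are independent of the particles at time $g$. By \eqref{lonely}, such an index exists with probability at most $\ep r^{-\kappa-C\delta}$. This is summable for small $\delta$, so $\alpha(t)\geq\alpha$.
\end{proof}

The nonempty compact sets form a complete space under $\rho$. So finite $p$-variation gives left limits, and by Lemma \ref{le:mod} the support process is c\`adl\`ag.

\subsection{Counting isolated particles}
Call $i\leq n$ \emph{$r$-isolated among the first $n$} at time $t$ if $|X_i(t)-X_j(t)|>r$ for all other $j\leq n$. Let $I_t(n,r)$ be the number of such $i$. The aim of this subsection is the following estimate.

\begin{proposition}\label{pr:iso}
Let $2a<b<a\kappa$ and $0<\delta_1<\kappa-b/a$. Put $n=\lceil r^{-b}\rceil$ and $M=r^{-\kappa+b/a+\delta_1}$. The following hold as $r\to0$, uniformly in the initial measure.
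\begin{enumerate}
\item If $d\geq2$, then $I_t(n,r)\geq M$ w.h.p., uniformly in $t\geq T_0$.
\item In every dimension, for each small $\ve_0>0$ and all $t\geq r^{\ve_0}$, we have $\PP(I_t(n,r)\geq M)\geq r^{\ve_0/2}$.
\end{enumerate}
\end{proposition}

We reach the scale $r$ in finitely many steps. Each step is so short that the error in Lemma \ref{le:lap} is negligible. Let $L=a+d+3$ and $\delta_0=1/(100L)$. For $0<\delta\leq\delta_0$, and for $\eta>0$ small compared with $\delta$, put
\[
K=s^{-\delta},\qquad s'=s/K,\qquad n(s)=\lceil s^{-a-\eta}\rceil,\qquad r(s)=s^{1/2-\eta},\qquad m=n(s').
\]
Let $R$ be either $r(s')$ or $r(s)$. For $y\in\R^d$ and an initial measure $\mu$, define
\begin{gather*}
\phi_y=2m\mathbf 1_{B(y,2R)},\qquad\chi_y=m\mathbf 1_{B(y,R)},\qquad w_y=V_s(\phi_y+\chi_y)-V_s\phi_y,\\
p(y)=e^{-\ip\mu{V_s\phi_y}}\big(1-e^{-\ip\mu{w_y}}\big).
\end{gather*}

\subsubsection{Estimates over a short time interval}

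\begin{lemma}\label{le:sites}
Let the balls $B(y_1,2R),\dots,B(y_k,2R)$ be disjoint. Suppose that each $y_j$ is within distance $s^{1/4}$ of at most $k_1$ of the centers, and that $p(y_j)\geq p\geq s^{1/3}$ for all $j$. Then, for small $s$,
\[
\PP_\mu\big(I_s(m,R)<kp/2\big)\leq C\,\frac{s+k_1/k}{p^2},\qquad\PP_\mu\big(I_s(m,R)\geq1\big)\geq p/2 .
\]
\end{lemma}

\begin{proof}
Let $Y$ count the $j$ such that $B(y_j,2R)$ contains exactly one of the first $m$ particles at time $s$, and this particle lies in $B(y_j,R)$. Then $Y\leq I_s(m,R)$. Given $X(s)$, the index $j$ is counted with probability
\[
mX(s)(B(y_j,R))\big(1-X(s)(B(y_j,2R))\big)^{m-1}\geq\Phi_j-e^{-m},
\]
where
\[
\Phi_j=e^{-\ip{X(s)}{\phi_{y_j}}}-e^{-\ip{X(s)}{\phi_{y_j}+\chi_{y_j}}}.
\]
By Lemma \ref{le:lap}, $\E\Phi_j=p(y_j)+O(s)$. This gives the second claim.

Let $\phi$ and $\phi'$ be bounded by $3m$ and supported in two of the balls whose centers are more than $s^{1/4}$ apart. Then
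\[
0\leq V_s\phi+V_s\phi'-V_s(\phi+\phi')\leq P_s\phi\wedge P_s\phi'=O(s).
\]
So Lemma \ref{le:lap} gives $\operatorname{Cov}(\Phi_j,\Phi_{j'})=O(s)$ for such pairs. Hence $\operatorname{Var}(\sum_j\Phi_j)\leq C(k^2s+kk_1)$.

Deleting a particle changes $Y$ by at most $1$, and only if the particle lies in one of the balls and that ball holds at most two particles. The Efron-Stein inequality gives $\operatorname{Var}(Y\mid X(s))\leq2k$. Two applications of Chebyshev's inequality prove the first claim.
\end{proof}

\begin{lemma}\label{le:FK}
For small $s$, we have $w_y\geq K^{-a-1}s^{5\eta}P_s\chi_y$. If $R=r(s')$, then for each $\ve>0$, all small $\eta$ and all small $s$,
\[
w_y(x)\geq m(R/\sqrt s)^dK^{-\lambda_0}s^\ve\qquad\text{for }|x-y|\leq\sqrt s .
\]
\end{lemma}

\begin{proof}
Take $y=0$, and let $u_t=V_t(\phi_0+\chi_0)$. Convexity of $\psi$ and the Feynman-Kac formula give
\begin{equation}\label{FK}
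w_0(x)\geq\int\chi_0(z)\,\E_z\Big[e^{-\int_0^s\psi'(u_t(B(t)))dt};\,B(s)\in dx\Big]\Big/dx\ dz .
\end{equation}
Define $s_*$ by $v(s_*)=3m$, so that $s_*=(s')^{1+\eta/a+o(1)}$. Then $u_t\leq v(t+s_*)$. Since $(\log\psi(v))'=-\psi'(v)$, the part of the exponential that comes from an interval $[t_1,t_2]$ is at least
\begin{equation}\label{crude}
\frac{\psi(v(t_2+s_*))}{\psi(v(t_1+s_*))}=\Big(\frac{t_1+s_*}{t_2+s_*}\Big)^{a+1}s^{o(1)} .
\end{equation}
The choice $[0,s]$ gives the first claim.

Let $R=r(s')$, and fix $f_+$ close to $F$ as in Lemma \ref{le:bar}. Then $u_0\leq\theta_0v(R^2)f_+(\cdot/R)$ with $\theta_0=s^{-C\eta}$. Put $t_1=R^2\theta_0^{1/c_0}$. Starting the supersolution at time $R^2$, we get
\[
u_t(x)\leq v(t+R^2)f_+\big(x/\sqrt{t+R^2}\big)\qquad\text{for }t_1\leq t\leq s.
\]
Since $R^2=o(t_1)$, \eqref{rv} gives $t\psi'(u_t(\sqrt t\,x))\leq a\beta F(x)^{\beta-1}+\ve'$ on this range. Here $\ve'$ can be made as small as we like through the choice of $f_+$.

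We now estimate \eqref{FK} on three intervals. On $[0,t_1]$, the factor \eqref{crude} is $s^{O(\eta/c_0)}$, and $|B(t_1)|\leq\sqrt{t_1}$ with probability at least $c$. On $[t_1,s/2]$, \eqref{OU} gives a factor at least $cK^{-\lambda_0-\ve'}$, with $|B(s/2)|\leq\sqrt s$. On $[s/2,s]$, the integral in the exponent is bounded, and the transition density to $x$ is at least $cs^{-d/2}$. Finally $\int\chi_0=cmR^d$. Choosing $\ve'$ and then $\eta$ small gives the second claim.
\end{proof}

\subsubsection{Passing to a finer scale}

\begin{lemma}\label{le:step}
Fix $\delta\leq\delta_0$ and $\ve>0$, and let $\eta$ be small. Let $A$ be the event $\{I_g(n(s),r)\geq M\}$, where $r\geq r(s)$. As $s\to0$, the following hold uniformly in $g$, $r$, $M$ and the initial measure.
\begin{enumerate}
\item Given $A$, the event $\{I_{g+s}(m,r(s'))\geq MK^{\dd/2}s^\ve\}$ holds w.h.p.\ if $M\geq K^{d+1}$. It has conditional probability at least $K^{-d}$ if $M=1$.
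\item Given $A$, the event $\{I_{g+s}(m,r/2)\geq MK^{-1}s^\ve\}$ holds w.h.p.\ if $M\geq K^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $M$ is an integer and that $\ve$ is small compared with $\delta\dd$. Take $R=r(s')$ for (I) and $R=r(s)$ for (II).

Group the first $m$ particles at time $g+s$ into families according to their ancestor at time $g$. Let $\xi_i$ be the number of members of family $i$ that are more than $R$ away from all its other members. The $\xi_i$ depend only on the data in $(g,g+s]$. With high probability $N(g,g+s)\leq n(s)$, and all displacements from the ancestors are at most $C_*h(s)$. On this event, $\xi_i\leq K^{d/2}$ in case (I). In case (II), $\xi_i$ is the indicator that family $i$ has a single member.

We claim that w.h.p.
\begin{equation}\label{mean}
\frac1{n(s)}\sum_i\xi_i\geq
\begin{cases}2K^{\dd/2}s^\ve&\text{in case (I)},\\ 2K^{-1}s^\ve&\text{in case (II)}.\end{cases}
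\end{equation}
To prove this, run the same data from an auxiliary initial measure $\mu$. Let $\mu$ be uniform on $J=\lceil v(s)\rceil$ points at mutual distance at least $1$. The number of $R$-isolated particles in this system is a lower bound for $\sum_i\xi_i$. For $y$ within $\sqrt s$ of an atom we have $\ip\mu{V_s\phi_y}\leq v(s)/J+o(1)\leq2$.

In case (I), place between $c(\sqrt s/R)^d$ and $K^{d/2}$ centers within $\sqrt s$ of each atom, at mutual distance at least $4R$. Lemma \ref{le:FK} gives $\ip\mu{w_y}\geq p'$ at each center, where
\[
p'=\frac mJ\Big(\frac R{\sqrt s}\Big)^dK^{-\lambda_0}s^{\ve/2}=K^{(\dd-d)/2}s^{\ve/2+O(\eta)} .
\]
Since $0<\dd\leq d$, we have $K^{-d}\leq p'\leq1$, and so $p(y)\geq cp'$. Lemma \ref{le:sites} shows that w.h.p.\ $\sum_i\xi_i\geq cmK^{-\lambda_0}s^{\ve/2}$. This gives \eqref{mean}, because $m/n(s)\geq K^a/2$.

In case (II), place one center at each atom. The first part of Lemma \ref{le:FK} gives $p(y)\geq cK^{-1}s^{6\eta}$, and Lemma \ref{le:sites} gives \eqref{mean} again.

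Return to the original system. Given $A$, choose at random $M$ of the $r$-isolated particles at time $g$. By exchangeability their indices form a uniform $M$-subset of $\{1,\dots,n(s)\}$, independent of the data. Let $\Xi$ be the sum of $\xi_i$ over this subset. A particle counted by $\Xi$ is more than $r-2C_*h(s)\geq r/2$ away from all other families. So $\Xi$ is a lower bound for the number of isolated particles in (I) and in (II).

Given data satisfying the bounds above, the mean of $\Xi$ is $M$ times the left side of \eqref{mean}. Its variance is at most $MK^d$ in case (I), and at most its mean in case (II). Chebyshev's inequality gives both w.h.p.\ statements. If $M=1$ in case (I), then $\Xi\leq K^{d/2}$. Together with \eqref{mean}, this shows that $\Xi\geq K^{\dd/2}s^\ve$ with probability at least $K^{-d/2}$.
\end{proof}

\subsubsection{The first isolated particles}

\begin{lemma}\label{le:base}
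Let $\delta=\delta_0$, and let $\eta$ be small. The following hold as $s\to0$, uniformly in the initial measure.
\begin{enumerate}
\item If $d\geq2$, then $I_t(m,r(s'))\geq s^{-1/30}$ w.h.p., uniformly in $t\geq T_0/2$.
\item In every dimension, $\PP(I_t(m,r(s'))\geq1)\geq K^{-L-1}$ for all $t\geq2s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R=r(s')$, $g=t-s$ and $\mu=X(g)$. Call $y_0$ \emph{heavy} if $\mu(B(y_0,\sqrt s))\geq s^{a+\eta}$. By \eqref{cover} and Lemma \ref{le:N}, w.h.p.\ the support of $\mu$ is covered by $s^{-a-\eta/2}$ sets of diameter less than $\sqrt s$. The heavy points then carry mass at least $1/2$.

We show that every line through a heavy point $y_0$ contains a point $y$ with $p(y)\geq K^{-L}$. The function $y\mapsto\ip\mu{P_s\phi_y}$ is continuous and vanishes at infinity. At $y_0$ it is at least $cs^{a+\eta}m(R/\sqrt s)^d\geq K^{-d}$. So at some point $y$ of the line its value lies in $[K^{-d},1]$. There $\ip\mu{V_s\phi_y}\leq1$.

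Since $R\log(1/s)\leq\sqrt s$, we have $P_s\phi_y\leq CP_s\chi_y+s$. To see this, compare Gaussian densities within distance $\sqrt s\log(1/s)$ of $y$, and use the Gaussian tail beyond. Lemma \ref{le:FK} now gives $\ip\mu{w_y}\geq K^{-a-d-2}$, and so $p(y)\geq K^{-L}$. Part (II) follows from Lemma \ref{le:sites} and the Markov property.

Let $d\geq2$ and $\ell=s^{1/4}$. The ancestral lines of particles $1$ and $2$ at time $g$ stay separate for a time $\ell$, except with probability at most $|\Lambda|\ell$. So the second coordinates of these particles differ by at most $2\ell$ with probability $O(\sqrt\ell)=O(s^{1/8})$. By Markov's inequality, w.h.p.\ every slab of width $2\ell$ in the second coordinate has $\mu$-mass at most $s^{1/18}$.

We can then find at least $s^{-1/20}$ heavy points whose second coordinates differ by more than $\ell$. Take the lines through them in the first coordinate direction, and choose a center $y$ on each as above. Lemma \ref{le:sites} with $k_1=1$ gives (I).
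\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:iso}]
Say that we have $M'$ particles at level $s$ if $I_g(n(s),r(s))\geq M'$ at the current time $g$. A step of Lemma \ref{le:step} takes time $s$ and leads to level $s'$. We use a fixed finite number of steps, all at levels that are powers of $r$. We place them so that the last one ends at time $t$. We choose $\ve_0$ first, then the values of $\delta$, then $\ve$, and finally $\eta$.

Start with Lemma \ref{le:base} at $s=r^{2\ve_0}$. For (II), follow it by one step of type (I) with $M=1$ and $\delta=\delta_0$. Put $\theta=\delta_0\dd/8$. We then have at least $s_1^{-\theta}$ particles at some level $s_1\geq r^{3\ve_0}$. This happens w.h.p.\ in case (I), and with probability at least $r^{\ve_0/4}$ in case (II). The total time used by all the steps is $O(r^{2\ve_0})$.

Next make steps of type (I), with $\delta\leq\theta/(d+1)$, until the level is $r^2$. Since $\theta\leq\dd/4$, the number of particles at level $s$ remains at least $s^{-\theta}\geq K^{d+1}$. So each step succeeds w.h.p. We end with at least $r^{-\dd+2\dd\ve_0}$ particles if $\ve$ is small. They are isolated by the distance $r^{1-2\eta}$.

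Then make steps of type (II) until the level is $r^{b/a}$. The isolation distance is halved a bounded number of times, so it stays above $r$. The number of particles is multiplied by $r^{b/a-2+O(\ve)}$. For small $\ve_0$ and $\ve$ it stays above $r^{-\kappa+b/a+\delta_1/2}$, which is a negative power of $r$. So the requirement $M\geq K^2$ holds throughout if $\delta$ is small.

These particles are isolated among the first $n(r^{b/a})\sim r^{-b-b\eta/a}$. By exchangeability and Chebyshev's inequality, w.h.p.\ at least $M$ of them have index at most $n$.
\end{proof}

\subsection{Lower bounds}
With $n$ and $M$ as in Proposition \ref{pr:iso}, let
\[
G_g=\PP(I_g(n,r)\geq M\mid\G_g).
\]
Consider the points $g$ of a grid of mesh $\ell\leq r^2$ in a fixed compact subinterval of $(0,\infty)$. In every dimension, w.h.p.
\begin{equation}\label{grid}
\sum_gG_g\geq r^{\delta_1}/\ell .
\end{equation}
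Indeed, cut the interval into blocks of length $2r^{\ve_0}$, with $\ve_0<\delta_1/2$. By Proposition \ref{pr:iso} (II), the average of $G_g$ over the second half of a block has conditional mean at least $r^{\ve_0/2}$, given the past at the start of the block. So this average is at least $r^{\ve_0/2}/2$ with conditional probability at least $r^{\ve_0/2}/2$. There are of order $r^{-\ve_0}$ blocks, so w.h.p.\ this occurs in one of them.

We also use the following fact. Let $E_j$ be adapted events, with conditional probabilities $q_j$ given the past. Then
\[
\exp\Big((1-e^{-1})\sum q_j-\sum\mathbf 1_{E_j}\Big)
\]
is a supermartingale. Hence
\begin{equation}\label{cbc}
\text{if }\sum q_j\to\infty\text{ in probability, then w.h.p.\ }\sum\mathbf 1_{E_j}\geq\tfrac12\sum q_j .
\end{equation}

\subsubsection{Lower bounds for the advance}

\begin{proposition}\label{pr:advlow}
Almost surely, the upper limit in Theorem \ref{th:global} is at least $\sqrt\kappa$. If $d\geq2$, those in Theorem \ref{th:local} are a.s.\ at least $\sqrt\dd$.
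\end{proposition}

\begin{proof}
Fix $c,\delta>0$. Take $b$ close to $2a$, $\delta_1$ small, and $\eta>0$ with $2+2\eta<b/a$. Put
\[
s=r^{b/a-\eta},\qquad\ep=r^{2+\eta},\qquad n_-=\lfloor r^{-2a}\rfloor,
\]
so that $h(s)=o(h(\ep))$ and $h(\ep)=o(r)$. Let
\[
E_g=\{\rho_1(S_{g+s+\ep},S_{g+s})\geq ch(\ep)\}.
\]

With high probability, $N(g,g+s)\leq n$, $N(g,g+s+\ep)\geq n_-$, and all displacements in $(g,g+s]$ are at most $C_*h(s)$. These events are independent of the system at time $g$. They do not involve the Brownian increments after time $g+s$.

Given $\G_g$ and $I_g(n,r)\geq M$, w.h.p.\ at least $Mn_-/(2n)\geq\ep^{-\dd/2+\delta/2}$ isolated particles have index at most $n_-$. Each of them has a line of descent up to time $g+s+\ep$. The increments $Z$ of these lines over the last time $\ep$ are independent Gaussian vectors with variance $\ep$.

Fix $c'>c$ close to $c$. Suppose that one of these increments satisfies $c'h(\ep)\leq|Z|\leq2c'h(\ep)$. By \eqref{cover}, the end of that line is at distance at least $|Z|-2C_*h(s)$ from the part of $S_{g+s}$ near its own ancestor. It is at distance at least $r/2$ from the rest of $S_{g+s}$. So $E_g$ occurs. Each line has such an increment with probability $\ep^{c'^2/2+o(1)}$. Therefore
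\[
\PP(E_g\mid\G_g)\geq(1-o(1))\,G_g\Big(1-\exp\big\{-\ep^{(c^2-\dd)/2+\delta}\big\}\Big).
\]

Let $c^2<2+\dd$ and let $\delta$ be small. Apply \eqref{grid} with mesh $2\ep$ inside $(T_0,T)$, and then \eqref{cbc}. It follows that w.h.p.\ some $E_g$ occurs. If $d\geq2$ and $c^2<\dd$, Proposition \ref{pr:iso} (I) shows that $E_g$ holds w.h.p.\ for $g=t-s$, and also for $g=t-s-\ep$. Events that hold w.h.p.\ occur a.s.\ for infinitely many terms of a sequence $r\to0$. This proves the proposition.
\end{proof}

\subsubsection{Lower bounds for the retreat}

\begin{proposition}\label{pr:jump}
Let $q<\kappa$. In every dimension, w.h.p.\ as $r\to0$, the support process has at least $r^{-q}$ jumps of size at least $r/2$ in $(T_0,T]$. If $d\geq2$ and $t>0$ is fixed, w.h.p.\ it has such a jump in $(t,t+r^q]$.
\end{proposition}

\begin{proof}
Choose $b<a\kappa$ with $b/a>q\vee2$. Then choose $\delta_1$ small, and then $\eta$ small. Put
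\[
s=r^{b/a-\eta},\qquad\ell=r^{b/a-3\eta},\qquad n_-=r^{-b+2a\eta}.
\]
By Lemma \ref{le:N}, w.h.p.
\[
N(g,g+\ell)<n_-/2<n_-\leq N(g,g+s)\leq n .
\]
Also w.h.p.\ all displacements in $(g,g+\ell]$ are at most $C_*h(\ell)\leq r/10$. These events depend only on the data.

Since $Mn_-/n\to\infty$, given $\G_g$ and $I_g(n,r)\geq M$ there is w.h.p.\ an isolated particle with index $i\in(n_-/2,n_-]$. Let $D(t)=\dist(X_i(g),S_t)$. By \eqref{cover}, for $t\in[g+s,g+\ell]$ we have either $D(t)\leq r/10$ or $D(t)\geq9r/10$. The first holds at time $g+s$, when $i$ has descendants. The second holds at time $g+\ell$, when it has none. So the c\`adl\`ag function $D$ has a jump of size at least $4r/5$, and $S$ has a jump of size at least $r/2$.

Thus, given $\G_g$, such a jump occurs in $(g,g+\ell]$ with probability at least $(1-o(1))G_g$. By \eqref{grid} and \eqref{cbc}, w.h.p.\ there are at least $r^{\delta_1}/(4\ell)\geq r^{-q}$ such jumps. The second claim follows from Proposition \ref{pr:iso} (I) with $g=t$.
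\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorems \ref{th:global}, \ref{th:var} and \ref{th:local}]
The moduli in Theorems \ref{th:global} and \ref{th:local} follow from Propositions \ref{pr:adv} and \ref{pr:advlow}. Proposition \ref{pr:ret} gives the finite $p$-variation, the c\`adl\`ag property and $\alpha(t)\geq1/\kappa$.

Let $p<q<\kappa$. By Proposition \ref{pr:jump}, a.s.\ the sum of the $p$th powers of the jumps is at least $r^{-q}(r/2)^p$ along a sequence $r\to0$. So it is infinite.

Let $d\geq2$ and fix $t$. Almost surely there are arbitrarily small $r$ for which a jump of size at least $r/2$ occurs in $(t,t+r^q]$. The support just before or just after this jump is at distance at least $r/5$ from $S_t$. Hence $\alpha(t)\leq1/q$, and we let $q\uparrow\kappa$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:spec}]
Let $\alpha'>\alpha$ and $p>\kappa$. A time $t$ with $\alpha(t)\leq\alpha$ is an endpoint of arbitrarily short intervals $[s_1,s_2]$ with $\rho(S_{s_1},S_{s_2})\geq(s_2-s_1)^{\alpha'}$. By the Vitali covering lemma, the fivefold enlargements of a disjoint family of such intervals cover all these times. For a disjoint family, $\sum(s_2-s_1)^{p\alpha'}$ is bounded by the $p$-variation on $[T_0/2,2T]$. So the dimension is at most $p\alpha'$. Letting $p\downarrow\kappa$ and $\alpha'\downarrow\alpha$ gives the upper bound.

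For the lower bound, let $\zeta_j$ be the jump times in $[T_0,T]$, and let $\Delta_j\to0$ be the jump sizes. Fix $q<\kappa$. By Proposition \ref{pr:jump} and Fubini's theorem, a.s.\ almost every $t\in[T_0,T]$ lies in infinitely many of the closed intervals with center $\zeta_j$ and radius $(2\Delta_j)^q$.

We use the mass transference principle \cite{BV} in the following form. Suppose that intervals with radii $\ell_j\to0$ cover almost every point of an interval infinitely often, and let $0<\sigma\leq1$. Then the set covered infinitely often by the concentric intervals with radii $\ell_j^{1/\sigma}$ has Hausdorff dimension at least $\sigma$.

Take $\sigma=q\alpha$. The times $t$ with $|t-\zeta_j|\leq(2\Delta_j)^{1/\alpha}$ for infinitely many $j$ then form a set of dimension at least $q\alpha$. Each of these times has $\alpha(t)\leq\alpha$. Letting $q\uparrow\kappa$ gives the lower bound.
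\end{proof}

\end{document}
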